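# A short proof of the weighted conormal estimate for parabolic equations on Reifenberg-flat domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong, Jung and Kim proved weighted mixed-norm estimates, including a half time derivative, for the parabolic conormal problem on Reifenberg-flat domains. The coefficients are measurable in time and have small mean oscillation in space. We give a short proof of the full theorem that uses no previous $L_p$ theory of parabolic equations. We first estimate the gradient by a local argument with no fractional derivatives. We then recover the half derivatives from one Littlewood–Paley inequality and duality.

## 1. Introduction

### The theorem

Let $\Omega\subset\mathbb R^d$, $d\ge1$, be a domain, possibly unbounded. Put $\mathcal Q=\mathbb R\times\Omega$ and $Q_r(t,x)=(t-r^2,t+r^2)\times B_r(x)$, and write $(f)_E$ for the mean of $f$ over $E$. We consider
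$$
u_t-\operatorname{div}(aDu)+\lambda u=D_t^{1/2}h+\operatorname{div}g+f\quad\text{in }\mathcal Q \tag{1}
$$
with the conormal boundary condition. The real matrix $a(t,x)$ is measurable, not necessarily symmetric, and satisfies
$$
a\xi\cdot\xi\ge\delta|\xi|^2,\qquad |a\xi|\le\delta^{-1}|\xi|. \tag{2}
$$
The half derivative
$$
D_t^{1/2}\varphi(t)=\frac1{\sqrt{8\pi}}\int_{\mathbb R}\frac{\varphi(t+\ell)-\varphi(t)}{|\ell|^{3/2}}\,d\ell
$$
has symbol $-|\tau|^{1/2}$. For general functions it is defined by testing against $C_0^\infty(\mathcal Q)$. The Hilbert transform in $t$ is denoted by $\mathsf H$.

**Assumption $(\gamma_0,R_0)$.** The following hold for $0<r\le R_0$ and $t\in\mathbb R$.

1. If $B_{2r}(x)\subset\Omega$ or $x\in\partial\Omega$, then $(|a-\bar a|)_{Q_r(t,x)}\le\gamma_0$, where $\bar a(s)=(a(s,\cdot))_{B_r(x)}$.
2. If $x\in\partial\Omega$, then inside $B_r(x)$ the set $\Omega$ lies between two nested open half-spaces whose boundaries are $2\gamma_0r$ apart.

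Let $p,q\in(1,\infty)$, $\omega_1\in A_p(\mathbb R^d)$, $\omega_2\in A_q(\mathbb R)$, and $[\omega_1]_{A_p}+[\omega_2]_{A_q}\le K$. Let $X$ be the space with norm
$$
\|u\|_X=\Big(\int_{\mathbb R}\Big(\int_\Omega|u|^p\omega_1\,dx\Big)^{q/p}\omega_2\,dt\Big)^{1/q}.
$$
Its dual $X'$ under the unweighted pairing is a space of the same kind. Set $H_X=\{u:u,Du,D_t^{1/2}u\in X\}$ and
$$
\mathbb Du=(D_t^{1/2}u,\,Du,\,\sqrt\lambda\,u),\qquad F=(h,\,-g,\,\lambda^{-1/2}f).
$$
A function $u\in H_X$ solves the conormal problem (1) if, for all $\varphi\in H_{X'}$,
$$
\mathcal B(u,\varphi):=\int_{\mathcal Q}\big(-\mathsf HD_t^{1/2}u\,D_t^{1/2}\varphi+aDu\cdot D\varphi+\lambda u\varphi\big)=\int_{\mathcal Q}F\cdot\mathbb D\varphi. \tag{3}
$$

**Theorem 1.** *There are $\gamma_0,N>0$, depending only on $d,\delta,p,q,K$, with the following property. If Assumption $(\gamma_0,R_0)$ holds and $\lambda\ge NR_0^{-2}$, then for every $F\in X$ problem (3) has a unique solution $u\in H_X$, and*
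$$
\|\mathbb Du\|_X\le N\|F\|_X .
$$

This is the main theorem of Dong, Jung and Kim [DJK, Theorem 2.8], with $\lambda_0=NR_0^{-2}$. Their hypotheses are stated entrywise. They imply ours after $\delta$ and $\gamma_0$ are changed by dimensional factors. Their results on other time intervals are derived in Section 7.

### Previous work

Krylov [Kr] treated coefficients that are measurable in time in the whole space. Dong and Kim [DK1, DK2] treated half-spaces and weights. Byun and Wang [BW1, BW2] studied conormal problems on Reifenberg-flat domains by compactness, for coefficients with small oscillation in all variables. Jung and Kim [JK] developed the whole-space $L_p$ theory with half derivatives.

Recently Fang and Phan [FP] used compactness and a boundary Lipschitz estimate for conormal problems with time-measurable coefficients and degenerate heat capacity. They obtain unweighted gradient estimates on bounded $C^1$ domains, without half derivatives. They mention rougher domains and weights as possible extensions.

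To my knowledge, [DJK] contains the only previous proof of Theorem 1. It reflects the thin layer $\Omega^*$ between $\partial\Omega$ and a hyperplane, which produces an error term $u_t1_{\Omega^*}$. This term is written as a half derivative, even when $h=0$. The proof then needs the $L_p$ theories of [DK1, JK], mixed boundary problems on strips, local estimates with nonlocal tails, and two coupled level-set arguments.

### What is new

The proof below needs none of these. It rests on three observations.

1. **The boundary layer can be discarded.** A good-$\lambda$ inequality only requires gradients to be close *in measure* to bounded ones. A compactness argument therefore needs strong convergence only in the interior, and the term $u_t1_{\Omega^*}$ never appears (Section 4).
2. **The half derivatives decouple.** The equation bounds $D_t^{1/2}u$ by $Du$ and the data, with no regularity of $a$. The same inequality for the adjoint problem handles $D_t^{1/2}h$ (Section 6).
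3. **Only the $L_2$ solution has to be estimated.** Using bounded weights and extrapolation, we obtain existence together with the estimate. There is no partition of unity, method of continuity, or approximation of $\Omega$.

The tools are classical. The real-variable scheme follows Caffarelli–Peral [CP] and Shen [Sh], and the use of compactness follows [BW1, BW2]. Extrapolation to mixed norms is used as in [DK2].

Compactness gives no numerical value for $\gamma_0$. We also use that (1) is a scalar equation, so the extension to systems mentioned in a remark of [DJK] is not addressed.

## 2. Conventions and standard facts

Functions on $\mathcal Q$, including gradients, are extended by zero. We also write $X$ for the corresponding space on $\mathbb R^{1+d}$. If $Q=Q_r(t,x)$, then $\theta Q=Q_{\theta r}(t,x)$. We put $Q_r=Q_r(0,0)$.

### A scale-invariant hypothesis

For $\lambda\ge0$, we say that $(A_\gamma)$ holds if the following is true whenever $(t,x)\in\mathcal Q$ and $\lambda r^2\le1/\gamma$.

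* There is a matrix $\bar a$, depending only on time and satisfying (2), with $(|a-\bar a|1_{\mathcal Q})_{Q_r(t,x)}\le\gamma$.
* There are a unit vector $e$ and $b\in[0,r]$ such that, for $y\in B_r(x)$,
$$
(y-x)\cdot e>\gamma r-b\ \Longrightarrow\ y\in\Omega\ \Longrightarrow\ (y-x)\cdot e>-b. \tag{4}
$$

Assumption $(\gamma_0,R_0)$ implies $(A_\gamma)$ if $\gamma=3^{d+2}\gamma_0$ and $\lambda\ge9/(\gamma R_0^2)$. Indeed, we then have $3r\le R_0$. If $B_{2r}(x)\subset\Omega$, use part 1 and take $b=r$. Otherwise $B_r(x)\subset B_{3r}(z)$ for some $z\in\partial\Omega$. Apply the assumption in that ball, and replace $b$ by $\min(b,r)$.

It therefore suffices to prove the theorem under $(A_\gamma)$, with $\gamma$ small and $\lambda>0$. **From now on $(A_\gamma)$ is assumed**, with $\gamma\le1/64$ and $\gamma$ below a dimensional constant fixed in Section 3.

The hypothesis is invariant under translations, rotations, time reversal and transposition of $a$. It is also invariant under the parabolic scaling that takes $Q_r$ to $Q_1$ and $\lambda$ to $\lambda r^2$. A half-space with $a=a(t)$ satisfies it for all $\gamma$ and $\lambda$.

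### Local solutions

We call $v$ a *solution in $Q$* if $v,Dv\in L_2(Q\cap\mathcal Q)$ and
$$
\int_{\mathcal Q}(-v\varphi_t+aDv\cdot D\varphi+\lambda v\varphi)=0 \tag{5}
$$
whenever $\varphi,\varphi_t,D\varphi\in L_2(\mathcal Q)$ and $\varphi$ vanishes outside a compact subset of $Q$. The test function need not vanish on $\partial\Omega$. For a *subsolution* we require $\le0$ in (5) when $\varphi\ge0$.

Let $v$ be a solution or a nonnegative subsolution in $Q$. The following two facts are proved by mollifying in time and hold on any open set $\Omega$.

* If $\Phi\ge0$ is convex and Lipschitz with $\Phi(0)=0$, then $\Phi(v)$ is a subsolution.
* Put $\mathcal E(z)=\operatorname{ess\,sup}_t\|z(t)\|_{L_2(\Omega)}+\|Dz\|_2+\sqrt\lambda\|z\|_2$. For Lipschitz $\zeta$ with compact support in $Q$, the energy inequality holds:
$$
\mathcal E(\zeta v)\le N(\delta)\,\big\|(|D\zeta|+|\zeta\zeta_t|^{1/2})v\big\|_2 . \tag{6}
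$$

We also use the Aubin–Lions lemma and two textbook facts (see [LSU, Li]). The Cauchy–conormal problem with $L_2$ data has an energy solution. When the coefficients are smooth, solutions are smooth up to a flat boundary.

### Weights

Let $M_t$, $M_x$ and $M$ be the uncentered maximal operators over time intervals, spatial balls and parabolic cylinders. Then $M\le M_tM_x$. We use the following facts from [GR], and from [Ca] for the parabolic metric. Constants depend on weights only through bounds for their Muckenhoupt constants.

**(W1)** The operators $M_t$, $M_x$ and $\mathsf H$ are bounded on $X$. For $q=p$ this follows from the usual weighted theorems and Fubini's theorem. For other $q$ it follows by extrapolation in $t$. Moreover, $\omega_1\in A_{p/\nu}$ and $\omega_2\in A_{q/\nu}$ for some $\nu=\nu(d,p,q,K)$ with $1<\nu<\min(2,p,q)$. For this $\nu$, the operator $M_\nu F=(M|F|^\nu)^{1/\nu}$ is bounded on $X$.

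**(W2)** For a weight $w$ on $\mathbb R^{1+d}$ put $[w]=\sup\,(w)_{I\times B}(w^{-1})_{I\times B}$, the supremum being over all intervals $I$ and balls $B$. Suppose $[w]<\infty$. By Lebesgue differentiation, almost all slices $w(\cdot,x)$ and $w(t,\cdot)$ have $A_2$ constant at most $[w]$. Hence $M_t,M_x,M$ are bounded on $L_2(w)$. Also $w$ is a parabolic $A_2$ weight. So it is doubling, and for some $\beta>0$,
$$
w(E)\le N(|E|/|Q|)^\beta w(Q)\qquad\text{for }E\subset Q.
$$

**(W3)** We identify a symbol in $\tau$ with its Fourier multiplier. Fix $\psi\in C_0^\infty(\{1/2<|\tau|<2\})$ such that the functions $\psi_j=\psi(2^{-j}\cdot)$, $j\in\mathbb Z$, sum to $1$ for $\tau\ne0$. Let $m_j$ be supported in $\operatorname{supp}\psi_j$, with $|m_j^{(k)}|\le2^{-jk}$ for $k=0,1,2$. For $\varpi\in A_2(\mathbb R)$ and $z\in L_2\cap L_2(\varpi)$,
$$
\sum_j\|m_jz\|_{L_2(\varpi)}^2\le N\|z\|_{L_2(\varpi)}^2,\qquad \|z\|_{L_2(\varpi)}^2\le N\sum_j\|\psi_jz\|_{L_2(\varpi)}^2 .
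$$
These are the weighted Littlewood–Paley inequalities [Ku]. The first follows by applying the weighted multiplier theorem to $\sum\pm m_j$ and averaging over signs. The second follows by duality.

### The $L_2$ solution operator

We use Kaplan's argument [Ka]. Let $\lambda>0$ and $\theta=\delta^2/2$. Since $\mathsf H$ is a skew-adjoint isometry, $1-\theta\mathsf H$ is an isomorphism of $H_{L_2}$, and
$$
\mathcal B(u,(1-\theta\mathsf H)u)\ge\theta\|D_t^{1/2}u\|_2^2+\tfrac\delta2\|Du\|_2^2+\lambda\|u\|_2^2 .
$$
By the Lax–Milgram lemma, (3) is uniquely solvable for $X=L_2$. The operator $\mathcal TF=\mathbb Du$ has $L_2$ norm at most $N(\delta)$.

Its adjoint is $\mathcal T^*F^*=\mathbb Du^*$, where $\mathcal B(\varphi,u^*)=\int F^*\cdot\mathbb D\varphi$ for all $\varphi$. Time reversal turns this problem into (3) with coefficients $a(-t,x)^\top$. Hence every bound proved below for $\mathcal T$ also holds for $\mathcal T^*$.

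We call an $L_2$-bounded operator *bounded on $X$* if the norm inequality holds on $L_2\cap X$. This is equivalent to boundedness of its adjoint on $X'$.

## 3. Averages and local boundedness

In Sections 3 and 4, $N$ depends only on $d$ and $\delta$.

For a ball $B=B_\rho(x)$ with $x\in\Omega$ and $\lambda\rho^2\le64$, use (4) to define
$$
B^+=\{y\in B:(y-x)\cdot e>\gamma\rho-b\}.
$$
This is a convex subset of $\Omega$, and
$$
|B^+|\ge(\tfrac12-N(d)\gamma)|B|,\qquad |(\Omega\cap B)\setminus B^+|\le N(d)\gamma|B|.
$$
We take $\gamma$ so small that two consequences hold. First, $|B^+|\ge|B|/4$. Second, $|\tilde B^+\cap B^+|\ge|\tilde B|/4$ for every ball $\tilde B\subset B$ of radius $\rho/2$ centered in $\Omega$. The Poincaré inequalities on the two convex sets then give
$$
|(v)_{\tilde B^+}-(v)_{B^+}|\le N\rho\,(|Dv|)_B. \tag{7}
$$

Fix $\eta\in C_0^\infty(B_1)$ with $0\le\eta\le1$ and $\eta=1$ on $B_{1/2}$. For $x\in\Omega$ and $\lambda r^2\le16$, define
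$$
\phi_{x,r}(y)=\frac{\eta((y-x)/r)}{\int_\Omega\eta((z-x)/r)\,dz},\qquad P_rv(x)=\int_\Omega v\,\phi_{x,r}\,dy .
$$
Then $|\phi_{x,r}|+r|D\phi_{x,r}|\le Nr^{-d}1_{B_r(x)}$.

**Lemma 2.** *Let $v$ and $Dv$ be integrable on bounded subsets of $\Omega$. Let $\lambda r^2\le16$ and $\rho_j=2^{2-j}r$. Then*
$$
\int_{\Omega\cap B_r(x)}|v-P_rv(x)|\le Nr\int_{B_{2r}(x)}|Dv|\qquad\text{for all }x\in\Omega, \tag{8}
$$
$$
|v-P_rv|(x)\le N\sum_{j\ge0}\rho_j(|Dv|)_{B_{\rho_j}(x)}\le NrM_x(Dv)(x)\qquad\text{for a.e. }x\in\Omega. \tag{9}
$$

*Proof.* Let $c$ be the mean of $v$ over $B_{2r}(x)^+$, and let $y\in\Omega\cap B_r(x)$ be a Lebesgue point of $v$. Summing (7) along the chain $B_{2r}(x)\supset B_r(y)\supset B_{r/2}(y)\supset\cdots$ gives
$$
|v(y)-c|\le N\sum_{j\ge0}\rho_j\,(|Dv|1_{B_{2r}(x)})_{B_{\rho_j}(y)} .
$$
Integration in $y$ gives (8) with $c$ in place of $P_rv(x)$. Hence $|P_rv(x)-c|\le Nr(|Dv|)_{B_{2r}(x)}$. This proves (8), and taking $y=x$ proves (9). ∎

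**Lemma 3** (Moser's estimate [Mo]). *Let $\theta>1$, and let $v$ be a solution or a nonnegative subsolution in $\theta Q$. Then $\sup_Q|v|\le N_\theta\,(|v|)_{\theta Q}$.*

*Proof.* Put $n=d+2$ and $\chi=n/d$. For nonzero $z\in W_2^1(\Omega)$, (9) and Young's convolution inequality give
$$
\|z\|_{2\chi}\le Nr^{-1/\chi}(r\|Dz\|_2+\|z\|_2).
$$
Choose $r=\|z\|_2/(\|Dz\|_2+\sqrt\lambda\|z\|_2)$, which satisfies $\lambda r^2\le1$. Then
$$
\|z\|_{2\chi}^{2\chi}\le N(\|Dz\|_2+\sqrt\lambda\|z\|_2)^2\|z\|_2^{2\chi-2}.
$$
Integration in time gives $\|z\|_{L_{2\chi}(\mathcal Q)}\le N\mathcal E(z)$ for functions $z$ on $\mathcal Q$.

Scale so that $Q=Q_1$. Take $\zeta\in C_0^\infty(Q_\theta)$ with $0\le\zeta\le1$ and $\zeta=1$ on $Q_1$. For $k\ge1$, apply the embedding and (6) to subsolutions $\Phi(v)$ increasing to $|v|^k$. For $m\ge0$ we get
$$
\|\zeta^{m+1}|v|^k\|_{2\chi}\le N_\theta(m+1)\|\zeta^m|v|^k\|_2 .
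$$
Take $m=nk-n/2$, and put $y=\zeta^n|v|$ and $d\mu=\zeta^{-n}dx\,dt$ on $\{\zeta>0\}$. The inequality becomes
$$
\|y\|_{L_{2k\chi}(\mu)}\le(N_\theta k)^{1/k}\|y\|_{L_{2k}(\mu)}.
$$
Iteration over $k=1,\chi,\chi^2,\dots$ gives $\sup y\le N_\theta\|y\|_{L_2(\mu)}<\infty$. Since $\|y\|_{L_2(\mu)}^2\le(\sup y)\|v\|_{L_1(Q_\theta)}$, the lemma follows. ∎

## 4. The local estimate

**Lemma 4** (the flat case). *Let $\Omega$ be a half-space, $a=a(t)$ and $\lambda\ge0$. Every solution $v$ in $Q_2$ satisfies $\sup_{Q_1}|Dv|\le N\|v\|_{L_2(Q_2)}$.*

*Proof.* Rotate so that $e_1$ is normal to $\partial\Omega$, and normalize $\|v\|_{L_2(Q_2)}=1$. By (6), $\|Dv\|_{L_2(Q_{7/4})}\le N$.

Suppose first that $a$ is smooth, so that $v$ is smooth up to $\partial\Omega$. The tangential derivatives $D_jv$, $j\ge2$, are solutions in $Q_{7/4}$. By Lemma 3 they are bounded by $N$ in $Q_{3/2}$. The boundary condition $\sum_ja_{1j}D_jv=0$ now gives $|D_1v|\le m=m(d,\delta)$ on the flat boundary in $Q_{3/2}$.

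The function $D_1v$ satisfies the equation in the interior. Thus $(|D_1v|-m-1)_+$ is a subsolution in the interior and vanishes near the flat boundary. It is therefore a subsolution in $Q_{3/2}$, and Lemma 3 bounds it in $Q_1$.

For measurable $a$, let $a_k(t)$ be mollifications of $a$. Let $z_k$ be the energy solution of the conormal problem
$$
\partial_tz_k-\operatorname{div}(a_kDz_k)+\lambda z_k=\operatorname{div}\big((a_k-a)Dv\,1_{Q_2}\big)\quad\text{in }(-4,4)\times\Omega,
$$
with zero initial value. Then $z_k\to0$ and $Dz_k\to0$ in $L_2$, and $v+z_k$ is a solution in $Q_2$ for the coefficients $a_k$. Apply the smooth case to $v+z_k$ and let $k\to\infty$. ∎

Let $N_*=N_*(d,\delta)$ be the bound on $\sup_{Q_1}|Dv|$ that Lemma 4 gives when $|v|\le1$.

**Lemma 5.** *For every $\varepsilon>0$ there is $\gamma=\gamma(d,\delta,\varepsilon)$ with the following property. If $0\in\Omega$ and $v$ is a solution in $Q_3$ with $|v|\le1$, then*
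$$
|Q_1\cap\{|Dv|>N_*+1\}|\le\varepsilon|Q_1|.
$$

*Proof.* Suppose that $(\Omega_k,a_k,\lambda_k,v_k)$ are counterexamples with $\gamma=1/k$. We pass to subsequences without comment. By (6),
$$
\|Dv_k\|_{L_2(Q_2)}+\sqrt{\lambda_k}\,\|v_k\|_{L_2(Q_2)}\le N,\qquad \|Dv_k\|_{L_2(Q_1)}\le N\|v_k\|_{L_2(Q_2)} .
$$
If $\lambda_k\to\infty$, then $Dv_k\to0$ in $L_2(Q_1)$, a contradiction. So we may assume $\lambda_k\to\lambda<\infty$. Then $(A_{1/k})$ applies in $Q_2$ for large $k$.

Let $\bar a_k,e_k,b_k$ be the objects it provides. We may assume that $e_k\to e$, $b_k\to b$, and $\bar a_k\to\bar a$ weakly-$*$ in $L_\infty$. The limit $\bar a(t)$ satisfies (2). Put
$$
\Omega_\infty=\{x:x\cdot e>-b\},\qquad Q_r^+=Q_r\cap(\mathbb R\times\Omega_\infty).
$$
By (4), each compact subset of $\Omega_\infty\cap B_2$ lies in $\Omega_k$ for large $k$, and $|(\Omega_k\triangle\Omega_\infty)\cap B_2|\to0$.

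*Step 1: the limit solves the flat problem.* On cylinders compactly contained in $Q_2^+$, the equation bounds $\partial_tv_k$ in $L_2(W_2^{-1})$. The Aubin–Lions lemma and the bound $|v_k|\le1$ give a function $v$ on $Q_2^+$ such that, after extension by zero,
$$
v_k\to v\ \text{ strongly},\qquad Dv_k\rightharpoonup Dv\ \text{ weakly}\qquad\text{in }L_2(Q_2).
$$
Let $\zeta\in C_0^\infty(Q_2^+)$. Since $\bar a_k$ does not depend on $x$,
$$
\int\zeta\,a_kDv_k=\int\zeta\,(a_k-\bar a_k)Dv_k-\int v_k\,\bar a_kD\zeta\ \longrightarrow\ -\int v\,\bar aD\zeta=\int\zeta\,\bar aDv .
$$
The fluxes $a_kDv_k$ are bounded in $L_2(Q_2)$ and vanish outside $\mathbb R\times\Omega_k$. Hence $a_kDv_k\rightharpoonup\bar aDv$ in $L_2(Q_2)$.

We can now pass to the limit in (5) for every $\varphi\in C_0^\infty(Q_2)$. On a half-space, such test functions are dense. So $v$ is a solution in $Q_2$ for $(\Omega_\infty,\bar a,\lambda)$, and Lemma 4 gives $|Dv|\le N_*$ in $Q_1^+$. Applying (6) to spatial difference quotients also gives $D^2v\in L_{2,\mathrm{loc}}(Q_1^+)$.

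*Step 2: the gradients converge in the interior.* On compact subsets of $Q_1^+$, for large $k$, the difference $z_k=v_k-v$ satisfies
$$
\partial_tz_k-\operatorname{div}(a_kDz_k)=\operatorname{div}\big((a_k-\bar a_k)Dv\big)+f_k,
$$
where
$$
f_k=\sum_{i,j}(\bar a_k-\bar a)_{ij}D_{ij}v+\lambda v-\lambda_kv_k .
$$
The functions $f_k$ need not tend to zero, but they are locally bounded in $L_2$. Testing with $\zeta^2z_k$, where $\zeta\in C_0^\infty(Q_1^+)$, gives
$$
\int\zeta^2|Dz_k|^2\le N_\zeta\int_{\operatorname{supp}\zeta}\big(z_k^2+|a_k-\bar a_k|^2+|f_kz_k|\big)\longrightarrow0 .
$$
Therefore
$$
\limsup_k|Q_1\cap\{|Dv_k|>N_*+1\}|\le|Q_1^+\setminus\{\zeta=1\}|.
$$
The right side can be made arbitrarily small, a contradiction. ∎

**Proposition 6.** *There is $N_0=N_0(d,\delta)$ such that the following holds for every $\varepsilon>0$, with $\gamma$ as in Lemma 5. Let $Q$ be a cylinder of any size centered in $\mathcal Q$. If $v$ is a solution in $8Q$ and $V=(Dv,\sqrt\lambda\,v)$, then*
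$$
|Q\cap\{|V|>N_0(|V|)_{8Q}\}|\le\varepsilon|Q| .
$$

*Proof.* By translation and scaling, assume $Q=Q_1$ and $(|V|)_{Q_8}=1$. Lemma 3 gives $\sqrt\lambda|v|\le N$ in $Q_1$. It suffices to find a solution $\tilde v$ in $Q_4$ with $D\tilde v=Dv$ and $\|\tilde v\|_{L_1(Q_4)}\le N$. Indeed, Lemma 3 then gives $|\tilde v|\le N$ in $Q_3$, and Lemma 5 applies to $\tilde v/N$.

If $\lambda\ge1$, take $\tilde v=v$. If $\lambda<1$, put $z=e^{\lambda t}v$ and $c(t)=P_4z(t,0)$. Testing the equation with $\phi_{0,4}$ gives
$$
c'(t)=-\int_\Omega aDz\cdot D\phi_{0,4}\,dy.
$$
Hence $|c(t)-c(0)|\le N$ for $|t|<16$. Together with (8), this gives $\|z-c(0)\|_{L_1(Q_4\cap\mathcal Q)}\le N$. Take $\tilde v=v-c(0)e^{-\lambda t}$. ∎

## 5. The estimate without half derivatives

From now on $\lambda>0$, and constants may also depend on $p,q,K$. We use Rubio de Francia's extrapolation argument in the following form.

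**Lemma 7.** *There is $K_1=K_1(d,p,q,K)$ with the following property. If $\|U\|_{L_2(w)}\le A\|G\|_{L_2(w)}$ for all bounded weights $w$ with $[w]\le K_1$, then $\|U\|_X\le4A\|G\|_X$.*

*Proof.* Let $m$ bound the norms of $M_tM_x$ on $X$ and $X'$, and set $K_1=4m^2+1$. We have $[\min(w,k)]\le[w]+1$ for $k>0$. By monotone convergence, the hypothesis extends to all weights with $[w]\le4m^2$.

Define $\mathcal Rz=\sum_{k\ge0}(2m)^{-k}(M_tM_x)^k|z|$. Then $\mathcal Rz\ge|z|$, and $\mathcal R$ has norm at most $2$ on $X$ and on $X'$. Moreover,
$$
(\mathcal Rz)_{I\times B}\le2m\operatorname*{ess\,inf}_{I\times B}\mathcal Rz .
$$
We may assume $0<\|G\|_X<\infty$. For nonzero $z\in X'$, the weight $w=\mathcal Rz/\mathcal RG$ satisfies $[w]\le4m^2$. Thus
$$
\int|U||z|\le A\|G\|_{L_2(w)}\|z\|_{L_2(1/w)}\le A\int\mathcal RG\,\mathcal Rz\le4A\|G\|_X\|z\|_{X'} .
$$
Taking the supremum over $z$ proves the lemma. ∎

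Let $\Pi$ be the projection that replaces the first component of a vector in $\mathbb R^{d+2}$ by zero, and put $\mathcal S=\Pi\mathcal T\Pi$. Thus $\mathcal S$ maps data with $h=0$ to $(0,Du,\sqrt\lambda u)$.

**Proposition 8.** *If $\gamma=\gamma(d,\delta,p,q,K)$ is small enough, then $\mathcal S$ is bounded on $X$, with norm at most $N(d,\delta,p,q,K)$.*

*Proof.* *Step 1.* Suppose that $\mathcal S$ is bounded on $L_\nu$ with norm at most $A$, for some $\nu\in(1,2]$. We claim that, for small $\gamma$,
$$
\|\mathcal SF\|_X\le NA\|M_\nu F\|_X\qquad\text{for }F\in L_2. \tag{10}
$$
Put $U=\mathcal SF$ and $G=AM_\nu F$. Let $w$ be a bounded weight with $[w]\le K_1$. Fix $\varepsilon\in(0,1)$, and take $\gamma$ from Proposition 6. For $s>0$ set
$$
O=\{MU>s\},\qquad E=O\cap\{|U|>(2N_0+1)s,\ G\le\varepsilon s\}.
$$
The set $O$ is open and has finite measure, and $E\subset\mathcal Q$. Around each point of $E$, take the largest cylinder centered there and contained in $O$. Vitali's lemma selects disjoint cylinders $Q^i$ among these such that the $5Q^i$ cover $E$.

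Fix $Q=5Q^i$. Since $8Q\not\subset O$, we have $(|U|)_{8Q}\le s$. Write $U=V+W$ with $W=\mathcal S(F1_{8Q})$. The center of $Q$ lies in $E$, so
$$
(|W|)_{8Q}\le|8Q|^{-1/\nu}\|W\|_\nu\le A\,(|F|^\nu)_{8Q}^{1/\nu}\le\varepsilon s .
$$
Hence $(|V|)_{8Q}\le2s$. Also $V=(0,Dv,\sqrt\lambda v)$ for a solution $v$ in $8Q$. By Proposition 6 and Chebyshev's inequality,
$$
|E\cap Q|\le|Q\cap\{|V|>2N_0s\}|+|Q\cap\{|W|>s\}|\le(1+8^{d+2})\varepsilon|Q| .
$$
By (W2), $w(E)\le N\varepsilon^\beta\sum_iw(Q^i)\le N\varepsilon^\beta w(O)$. Since $|U|\le MU$ a.e., we obtain
$$
w(\{|U|>(2N_0+1)s\})\le N\varepsilon^\beta w(\{MU>s\})+w(\{G>\varepsilon s\}).
$$
Multiply by $s$, integrate, and use the boundedness of $M$ on $L_2(w)$:
$$
\|U\|_{L_2(w)}^2\le N\varepsilon^\beta\|U\|_{L_2(w)}^2+N\varepsilon^{-2}\|G\|_{L_2(w)}^2 .
$$
The left side is finite because $w$ is bounded. Choose $\varepsilon$ so that $N\varepsilon^\beta\le1/2$, and absorb. Lemma 7 now gives (10).

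*Step 2.* Fix $\nu\in(1,2)$ as in (W1), and let $\nu'>2$ be its conjugate exponent. The operator $\mathcal S^*=\Pi\mathcal T^*\Pi$ is bounded on $L_2$. Apply Step 1 to it, with $2$ in place of $\nu$ and $L_{\nu'}$ in place of $X$. Since $M_2$ is bounded on $L_{\nu'}$, so is $\mathcal S^*$.

By duality, $\mathcal S$ is bounded on $L_\nu$. Now (10) and (W1) show that $\mathcal S$ is bounded on $X$. ∎

## 6. Half derivatives and the proof of Theorem 1

**Lemma 9.** *For $F\in L_2$ we have $\|\mathcal TF\|_X\le N\big(\|\Pi\mathcal TF\|_X+\|F\|_X\big)$.*

*Proof.* Let $\mathcal TF=\mathbb Du$. By Lemma 7, it suffices to show that
$$
\|D_t^{1/2}u\|_{L_2(w)}\le N\big\||Du|+|F|\big\|_{L_2(w)} \tag{11}
$$
for bounded $w$ with $[w]\le K_1$. At time frequency $2^j$ we average in space at the matching scale. Put
$$
r_j=(2^j+\lambda)^{-1/2},\qquad \sigma_j(\tau)=-|\tau|^{1/2}\psi_j(\tau),\qquad \mu_j(\tau)=\frac{\sigma_j(\tau)}{i\tau+\lambda}.
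$$
Then $\lambda r_j^2\le1$ and $\psi_jD_t^{1/2}u=\sigma_ju$. By (9),
$$
|\sigma_ju-P_{r_j}\sigma_ju|\le NM_x(r_j\sigma_jDu).
$$
To estimate the average, test (3) with $\phi_{x,r_j}$ times a function of $t$. For each $x\in\Omega$ we get, in distributions on $\mathbb R$,
$$
(\partial_t+\lambda)P_{r_j}u=D_t^{1/2}P_{r_j}h+P_{r_j}f-\int_\Omega(aDu+g)(t,y)\cdot D\phi_{x,r_j}(y)\,dy .
$$
Applying $\mu_j$ turns the left side into $P_{r_j}\sigma_ju$. Consequently,
$$
\begin{aligned}
|\psi_jD_t^{1/2}u|\le N\Big[&M_x(r_j\sigma_jDu)+M_x(|\tau|^{1/2}\mu_jh)\\
&+M_x\big(\sqrt\lambda\,\mu_j(\lambda^{-1/2}f)\big)+M_x\big(r_j^{-1}\mu_j(aDu+g)\big)\Big].
\end{aligned}\tag{12}
$$
On the support of $\psi_j$ we have $|i\tau+\lambda|\approx r_j^{-2}$ and $|\tau|^{1/2}+\sqrt\lambda\le Nr_j^{-1}$. So the four symbols
$$
r_j\sigma_j,\qquad|\tau|^{1/2}\mu_j,\qquad\sqrt\lambda\,\mu_j,\qquad r_j^{-1}\mu_j
$$
are bounded uniformly in $j$ and $\lambda$. Each derivative in $\tau$ contributes a factor of at most $N2^{-j}$, so (W3) applies to them.

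Square (12), integrate against $w$, and sum over $j$. Remove $M_x$ by (W2). Then apply (W3) on both sides with $\varpi=w(\cdot,x)$. This gives (11). ∎

To pass from $L_2$ solutions to the formulation (3), we need a density statement. Let $W_X=\{\varphi:\varphi,\varphi_t,D\varphi\in X\}$.

**Lemma 10.** *The space $W_X\cap W_{L_2}$ is dense in $W_X$ and in $H_X$.*

*Proof.* Splitting the defining integral at $|\ell|=1$ gives $|D_t^{1/2}\varphi|\le N(M_t\varphi+M_t\varphi_t)$. Thus $W_X\subset H_X$ continuously. Mollification in $t$ shows that this inclusion is dense. By cutting off, it remains to approximate in $W_X$ a function $\varphi$ with bounded support.

Differentiating the formula for $P_r$ and using (8), we get
$$
|DP_r\varphi(t,x)|\le Nr^{-d-1}\int_{\Omega\cap B_r(x)}|\varphi(t,y)-P_r\varphi(t,x)|\,dy\le N(|D\varphi(t,\cdot)|)_{B_{2r}(x)} .
$$
So $P_r\varphi$ and its first derivatives are dominated by $NM_x(|\varphi|+|\varphi_t|+|D\varphi|)\in X$. At distance greater than $r$ from $\partial\Omega$, the operator $P_r$ is an ordinary mollifier. By dominated convergence, $P_r\varphi\to\varphi$ in $W_X$ as $r\to0$.

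After a further mollification in $t$, the function $P_r\varphi$ and its first derivatives are bounded and have bounded support. It then belongs to $W_{L_2}$. ∎

**Proof of Theorem 1.** Choose $\gamma$ so that Proposition 8 applies to $\mathcal S$ and $\mathcal S^*$ on both $X$ and $X'$. We deduce in turn:

1. $\Pi\mathcal T^*\Pi$ is bounded on $X'$, by Proposition 8.
2. $\mathcal T^*\Pi$ is bounded on $X'$, by Lemma 9 for the adjoint problem.
3. $\Pi\mathcal T$ is bounded on $X$, by duality.
4. $\mathcal T$ is bounded on $X$, by Lemma 9.

So for $F\in L_2\cap X$, the $L_2$ solution lies in $H_X$ and satisfies $\|\mathbb Du\|_X\le N\|F\|_X$. The form $\mathcal B$ is continuous on $H_X\times H_{X'}$. By Lemma 10, (3) therefore holds for every $\varphi\in H_{X'}$. Since $L_2\cap X$ is dense in $X$, existence and the estimate follow for every $F\in X$.

In the same way, the adjoint problem has a solution $u^*\in H_{X'}$ for every $F^*\in X'$. If $u\in H_X$ solves (3) with $F=0$, then
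$$
\int F^*\cdot\mathbb Du=\mathcal B(u,u^*)=0\qquad\text{for all }F^*\in X'.
$$
Hence $u=0$, which proves uniqueness. ∎

## 7. Other time intervals

We finally recover Theorem 2.9 and Corollary 2.10 of [DJK]. Here $h=0$, and norms are taken over the time interval in question. A solution on $(-\infty,T)$ is a function with $u,Du\in X$ such that
$$
\int(-u\varphi_t+aDu\cdot D\varphi+\lambda u\varphi)=\int(f\varphi-g\cdot D\varphi) \tag{13}
$$
for all $\varphi\in W_{X'}$ that vanish for $t\ge T$. The further condition in [DJK], that $u_t$ lie in $X+\operatorname{div}X$, follows from (13). As in the proof given there, the initial condition $u(0,\cdot)=0$ means that (13) holds after $u$ and the data are extended by zero to $t<0$.

**Corollary 11.** *Under the hypotheses of Theorem 1, let $T\in(-\infty,\infty]$ and $g,f\in X$. There is a unique solution on $(-\infty,T)$, and*
$$
\|Du\|_X+\sqrt\lambda\|u\|_X\le N\big(\|g\|_X+\lambda^{-1/2}\|f\|_X\big).
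$$
*For $0<T<\infty$, the problem on $(0,T)$ with $\lambda=0$ and $u(0,\cdot)=0$ is also uniquely solvable, and*
$$
\|Du\|_X+\|u\|_X\le N(d,\delta,p,q,K,R_0,T)\big(\|g\|_X+\|f\|_X\big).
$$

*Proof.* By Plancherel's theorem and Lemma 10, the first term of $\mathcal B(u,\varphi)$ equals $-\int u\varphi_t$ for $u\in H_X$ and $\varphi\in W_{X'}$. Extending the data by zero and applying Theorem 1 therefore gives existence and the estimate on $(-\infty,T)$.

For uniqueness, let $u$ be a solution with zero data, extended by zero to $t>T$. Take $f^*\in C_0^\infty((-\infty,T')\times\Omega)$ with $T'<T$. Let $u^*\in H_{L_2}\cap H_{X'}$ solve the adjoint problem with right side $f^*$. By the energy identity, $u^*=0$ for $t>T'$.

Let a subscript $\varepsilon$ denote mollification in $t$ with an even kernel. Test (13) with $u^*_\varepsilon$, test the adjoint equation with $u_\varepsilon$, and subtract. The time-derivative terms and the zeroth-order terms cancel, leaving
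$$
\int f^*u_\varepsilon=\int\big(aDu_\varepsilon\cdot Du^*-aDu\cdot Du^*_\varepsilon\big)\longrightarrow0\qquad(\varepsilon\to0).
$$
Hence $u=0$.

For the Cauchy problem, fix $\lambda=NR_0^{-2}$ and solve on $(-\infty,T)$ with data $e^{-\lambda t}(g,f)1_{(0,T)}$. The solution vanishes for $t<0$, by uniqueness on $(-\infty,0)$. Multiplying it by $e^{\lambda t}$ gives the required solution and estimate. Reversing this substitution gives uniqueness. ∎
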